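\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\op{\operatorname}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Highest Weight Modules over Infinite Fields]{Irreducible Highest Weight Modules of Reductive Groups over Infinite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an infinite field and $\Bbbk$ any field. Let $G$ be the group of $F$-points of a connected reductive $F$-group, not necessarily split, and let $B$ be a minimal parabolic subgroup. We prove that each finite-dimensional irreducible $\Bbbk B$-module $\sigma$ lies in exactly one irreducible $\Bbbk G$-module $\LL(\sigma)$, and that $\LL(\sigma)$ is induced from a finite-dimensional module of a parabolic subgroup, which we determine. For a character $\theta$ of a split Borel subgroup, this parabolic subgroup corresponds to the simple roots $\alpha$ for which $\theta\circ\alpha^\vee$ is a finite product of field embeddings $F\to\bar\Bbbk$. The case $F=\Bbbk=\bar{\mathbb F}_p$ is a theorem of X.~Chen.
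\end{abstract}

\maketitle

\section*{Introduction}

The points of a reductive group over an infinite field form an abstract group, and one can ask for its irreducible representations with no assumption of rationality, continuity or finite dimension. There is no complete answer even for $SL_2$. Highest weight theory suggests starting with the modules in which a Borel subgroup stabilizes a line.

Borel and Tits \cite{BT} described the finite-dimensional irreducible modules of isotropic simple groups as tensor products of rational modules twisted by field embeddings. Most work in infinite dimension concerns groups over $\bar{\mathbb F}_p$. Xi \cite{Xi} began the study of the modules $\MM(\theta)=\Bbbk G\otimes_{\Bbbk B}\theta$, and he and Yang \cite{Y} proved that the Steinberg module is irreducible. Chen and Dong \cite{CD} found the composition factors of $\MM(\theta)$ when $\op{char}\Bbbk\ne p$, and when $\theta$ is rational and antidominant. The result closest to ours is due to Chen \cite{C}. For $\Bbbk=\bar{\mathbb F}_p$ and arbitrary $\theta$, he proved that $\MM(\theta)$ has only one simple quotient, and that this quotient is parabolically induced from a finite-dimensional module. These papers depend on exhausting $G$ by finite subgroups.

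Over other fields, the results known to us concern the trivial character. Bezrukavnikov and Rovinsky \cite{BR} studied permutation modules on Grassmannians. Putman and Snowden \cite{PS} proved that the Steinberg module of any connected reductive group over an infinite field is irreducible. Using their work, Dong \cite{D1} found the composition factors of $\Bbbk[G/B]$ over an algebraically closed base field. In another direction, Dong \cite{D2} recently classified the simple $SL_2(\bar{\mathbb F}_p)$-modules with a torus-stable line, in characteristic different from $2$ and $p$.

Here we extend Chen's theorem to \emph{every connected reductive group over every infinite field $F$, with coefficients in every field $\Bbbk$}. Such a group need not have a Borel subgroup over $F$. We therefore take a minimal parabolic subgroup $B=ZU$, and replace the character by a finite-dimensional irreducible $\Bbbk Z$-module $\sigma$. We prove in Theorem \ref{main} that $\MM(\sigma)=\Bbbk G\otimes_{\Bbbk B}\sigma$ has a unique simple quotient $\LL(\sigma)$. These quotients list, without repetition, the irreducible modules having a nonzero finite-dimensional $B$-stable subspace. Moreover,
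$$\LL(\sigma)\simeq\Bbbk G\otimes_{\Bbbk P_J}\LL_J(\sigma),\qquad \dim\LL_J(\sigma)<\infty,$$
for a set $J=J(\sigma)$ of simple roots which is determined one root at a time. If the group is split and $\sigma=\theta$ is a character, then $\alpha\in J$ exactly when $\theta\circ\alpha^\vee$ is a finite product of embeddings $F\to\bar\Bbbk$. This is what Chen's condition on $p$-adic digit sums becomes over a general field. The base field has to be infinite, since $\mathbb C[G/B]$ has several simple quotients for $G=SL_2(\mathbb F_q)$.

The proof replaces finite subgroups by general position in the big cell. Its main step is a dichotomy in relative rank one: either $\MM(\sigma)$ is irreducible, or $\LL(\sigma)$ is finite-dimensional. The two principal outside inputs are the theorem of Putman and Snowden on torus-stable left ideals and the theorem of Borel and Tits. Thus, unlike \cite{C}, we obtain no new proof of the latter. Our use of difference operators adapts the classical treatment of linear functional equations (see \cite{Sz}) and Bergelson's PET induction \cite{Be}. Related ideas occur in the study of invariant ideals of abelian group algebras \cite{BE,OPZ} and of representations that are polynomial in the sense of Eilenberg and Mac Lane \cite{DTV}. In cross characteristic, $J(\sigma)$ has the same description as the set of simple roots used in \cite{AHHV} to extend a representation to a larger parabolic subgroup.

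Section 1 fixes notation and recalls the facts we need about rational modules. Section 2 contains lemmas on group algebras. The classification is proved in Section 3 and the rank one dichotomy in Section 4. In Section 5 we construct $\LL(\sigma)$ and compute $J(\sigma)$.

\section{Reductive Groups over Infinite Fields and Their Representations}

We refer to \cite{Bo,BT0} for structure theory and to \cite{J} for rational representations. Throughout, $F$ is an infinite field and $\Bbbk$ is a field. Algebraic groups are written in boldface and their groups of $F$-points in italics. For a group $X$, the augmentation ideal of $\Bbbk X$ is denoted by $\omega(X)$.

\subsection{Parabolic subgroups and abstract induced modules}
Let ${\bf G}$ be a connected reductive $F$-group, ${\bf S}$ a maximal split torus and ${\bf Z}$ its centralizer. Let ${\bf B}={\bf Z}{\bf U}$ be a minimal parabolic $F$-subgroup, with opposite ${\bf Z}{\bf U}^-$, and let $\{\alpha_i\mid i\in I\}$ be the simple relative roots. For $K\subset I$, let ${\bf P}_K$ be the standard parabolic subgroup and ${\bf L}_K\supset{\bf Z}$ its Levi factor. The $P_K$ are all the subgroups of $G$ containing $B$. We write $i$ for $\{i\}$ in subscripts, and set ${\bf U}_i={\bf U}\cap{\bf L}_i$ and ${\bf U}_i^-={\bf U}^-\cap{\bf L}_i$.

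The varieties ${\bf U}$ and ${\bf U}^-$ are affine spaces over $F$, and $L_K$ is dense in ${\bf L}_K$. Hence $U$, $L_K$ and $G$ are irreducible in the Zariski topology. A statement holds for \emph{generic} elements of one of these groups if it holds on a nonempty open subset. The big cell $\Omega=U^-ZU\simeq U^-\times Z\times U$ is open in $G$. Given $g_1,\dots,g_n\in G$, all $gg_j$ lie in $\Omega$ for generic $g\in G$. The same holds for generic $g\in U$, because $U^-Z\Omega=\Omega$.

Let $\sigma$ be a finite-dimensional $\Bbbk Z$-module, with $U$ acting trivially. Put
$$\MM(\sigma)=\Bbbk G\otimes_{\Bbbk B}\sigma=\bigoplus_{gB\in G/B}g\sigma .$$
The \emph{support} of an element is the finite set of cosets at which its component is nonzero. The subspace $\MM_K(\sigma)=\Bbbk P_K\otimes_{\Bbbk B}\sigma$ is the analogous module for $L_K$, and the unipotent radical of $P_K$ acts trivially on it.

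Let ${\bf H}$ be the simply connected cover of the product of the isotropic almost $F$-simple factors of the derived group of ${\bf G}$. We identify ${\bf U}$ and ${\bf U}^-$ with their lifts, which generate ${\bf H}$. Let ${\bf Y}\subset{\bf H}$ be the inverse image of ${\bf Z}$, and put
$$H^+=\langle U,U^-\rangle\subset H,\qquad Y^+=Y\cap H^+.$$
The image $G^+$ of $H^+$ is normal in $G$ and $G=G^+Z$. The image of $Y^+$ is the normal subgroup $Z\cap G^+$ of $Z$. As $H^+$ is transitive on $G/B$, we have an isomorphism of $\Bbbk H^+$-modules
\begin{equation}\label{resH}
\MM(\sigma)\simeq\Bbbk H^+\otimes_{\Bbbk[Y^+U]}\sigma .
\end{equation}
The same construction for ${\bf L}_K$ gives ${\bf H}_K$, ${\bf Y}_K$, $H_K^+$ and $Y_K^+$. These are subgroups of ${\bf H}$, since Levi subgroups of ${\bf H}$ have simply connected derived groups. The group ${\bf Y}$ normalizes ${\bf Y}_K$, and $Y$ normalizes $Y_K^+$. The next lemma is known (compare \cite[Chapter II]{AHHV}), and we include a proof.

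\begin{Lem}\label{gen}
The subgroups $Y_i^+$ $(i\in I)$ generate $Y^+$.
\end{Lem}
\begin{proof}
Let $Y'$ be the group they generate, and let $y\in Y^+$. The group generated by the $H_i^+$ contains representatives of the relative Weyl group, hence all root groups. So $y=h_1\cdots h_n$ with each $h_m$ in some $H_i^+$. Choose $u\in U$ such that every $g_m=uh_1\cdots h_m$ lies in the big cell $U^-YU$.

We show inductively that $g_m\in U^-Y'U$. This is clear for $m=0$. If $h_m\in H_i^+$, write $g_{m-1}=u^-y'u_iu'$, where $u^-\in U^-$, $y'\in Y'$, $u_i\in U_i$, and $u'$ is in the unipotent radical of $P_i$. Then $g_m\in u^-y'(u_ih_m)U$. Thus $u_ih_m\in H_i^+\cap U^-YU=U_i^-Y_i^+U_i$, and $g_m\in U^-Y'U$. Finally $g_n=uy\in yU$, so $y\in Y'$.
\end{proof}

\subsection{Field embeddings and twisted rational representations}
In this subsection $\Bbbk$ is algebraically closed. Let $p$ be the characteristic exponent of $F$. Two embeddings $\tau,\tau'$ of $F$ in an algebraically closed field are \emph{equivalent} if $\tau'(t)=\tau(t)^{p^n}$ for some $n\in\mathbb Z$ and all $t$. Products of embeddings are taken pointwise on $F^*$, and the empty product is allowed.

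\begin{Lem}\label{artin}
Let $\KK\supset\Bbbk$ be an algebraically closed field.

\noindent{\rm(i)} Pairwise inequivalent embeddings $F\to\KK$ are algebraically independent over $\KK$, as functions on $F$.

\noindent{\rm(ii)} Let $\chi:F^*\to\Bbbk^*$ be a character and $n\in\mathbb N$. There are only finitely many factorizations of $\chi$ into at most $n$ embeddings $F\to\KK$, and all their factors take values in $\Bbbk$.
\end{Lem}
\begin{proof}
(i) By Artin's theorem \cite[VI, \S12]{La}, algebraically dependent additive maps satisfy a nonzero additive polynomial. Since $F$ is infinite, this would be a linear relation among distinct embeddings, which is impossible.

(ii) Fix a representative $\tau$ of each equivalence class. In a factorization of $\chi$, the factors equivalent to $\tau$ multiply to $\tau^{n_\tau}$, where $n_\tau$ is a sum of at most $n$ integral powers of $p$. Raising to a large power of $p$ and using (i), we see that $\chi$ determines all $n_\tau$. A positive number $r$ has finitely many expressions as such a sum, by induction on $n$, because the largest term lies between $r/n$ and $r$. This proves finiteness. The group $\op{Aut}(\KK/\Bbbk)$ permutes the factorizations. So each value of each factor has a finite orbit, and hence lies in $\Bbbk$.
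\end{proof}

Let $\Sigma$ be a finite, possibly empty, set of pairwise inequivalent embeddings $F\to\Bbbk$. For an $F$-group ${\bf X}$, put ${\bf X}_\Sigma=\prod_{\tau\in\Sigma}{\bf X}\times_{F,\tau}\Bbbk$. There is a diagonal homomorphism $X\to{\bf X}_\Sigma(\Bbbk)$. By Lemma \ref{artin}(i), $U$ and $U^-$ have dense images in ${\bf U}_\Sigma$ and ${\bf U}^-_\Sigma$. Hence $H^+$ has dense image in ${\bf H}_\Sigma$. Projecting from the big cell, we find that $Y^+$ has dense image in ${\bf Y}_\Sigma$.

We call a $\Bbbk H^+$-module \emph{standard} if it is the pullback of a finite-dimensional semisimple rational ${\bf H}_\Sigma$-module, for some $\Sigma$. Its irreducible summands are thus twisted tensor products of rational irreducible modules. Finitely many standard modules can be realized with the same $\Sigma$, since one may enlarge $\Sigma$, or replace $\tau$ by $\tau^{1/p}$ and pull back by Frobenius. By density, submodules and $U$-fixed vectors of a standard module are the same in the abstract and in the algebraic sense.

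\begin{Thm}[{\cite{Sm}, \cite[II.2.11]{J}}]\label{smith}
Let $V$ be the irreducible rational ${\bf H}_\Sigma$-module of highest weight $\mu$, relative to a maximal torus of ${\bf Y}_\Sigma$ and a Borel subgroup of ${\bf Y}_\Sigma{\bf U}_\Sigma$ containing it. Then $V^U$ is the irreducible rational ${\bf Y}_\Sigma$-module of highest weight $\mu$, and $V=V^U\oplus\omega(U^-)V$.
\end{Thm}

\begin{Thm}[{\cite[10.3, 10.4]{BT}}]\label{BT}
If ${\bf H}$ is almost $F$-simple, then every finite-dimensional irreducible $\Bbbk H^+$-module is standard.
\end{Thm}

The theorem in \cite{BT} concerns projective representations of absolutely almost simple isotropic groups. To obtain the form above, write ${\bf H}$ as the Weil restriction of such a group from a finite separable extension of $F$. Rational projective representations of a simply connected group lift to linear ones, and $H^+$ has no nontrivial character because it is perfect \cite{T}. We use the theorem only when $|I|=1$.

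\section{Key Lemmas}

The following is the second main theorem of \cite{PS}.

\begin{Thm}[Putman--Snowden]\label{PS}
Let ${\bf N}$ be a smooth connected unipotent $F$-group, with an action of $\mathbb G_m$ whose weights on $\op{Lie}{\bf N}$ are positive. Then every proper $F^*$-stable left ideal of $\Bbbk N$ is contained in $\omega(N)$.
\end{Thm}

\begin{Lem}\label{nak}
Let $A$ be a $\Bbbk[SU]$-module which is generated over $\Bbbk U$ by a finite-dimensional $S$-stable subspace $E$. If $\omega(U)A=A$, then $A=0$. The same holds with $U^-$ in place of $U$.
\end{Lem}
\begin{proof}
After extending scalars, choose a complete $S$-stable flag $(E_j)$ of $E$. Suppose $A\ne0$, and take $j$ minimal with $\Bbbk UE_j=A$. Then $A/\Bbbk UE_{j-1}$ is generated over $\Bbbk U$ by a nonzero $S$-eigenvector $v$, and $v\in\omega(U)v$. The annihilator of $v$ is therefore a proper $S$-stable left ideal not contained in $\omega(U)$. Some cocharacter of ${\bf S}$ is positive on all positive roots, so this contradicts Theorem \ref{PS}.
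\end{proof}

When $X$ is an $F$-vector space, we write $[x]$ for the vector $x$ regarded as an element of a multiplicative group. ``Almost all'' means all but finitely many.

\begin{Lem}\label{diff}
Let $X$ be a finite-dimensional $F$-vector space, $A$ a $\Bbbk X$-module and $m\in A$. Suppose that for every subspace $X'\ne X$ there are $x_1,\dots,x_r\in X\setminus X'$ and $m_1,\dots,m_r\in A$ such that
\begin{equation}\label{lin}
m+\sum_{j=1}^r[tx_j]m_j=0\quad\text{for almost all }t\in F.
\end{equation}
Then $\omega(X)^dm=0$ for some $d$.
\end{Lem}
\begin{proof}
Let $\mathfrak a$ be the annihilator of $m$ in the commutative ring $\Bbbk X$. For $h\in F$, apply the operator $f(t)\mapsto f(t)-[hx_j]f(t-h)$ to (\ref{lin}). It removes the $j$-th term, multiplies $m$ by $1-[hx_j]$, and changes the other terms only through their vectors $m_l$. Doing this for each $j$, with independent choices of $h$, gives
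$$\omega(Fx_1)\cdots\omega(Fx_r)\subset\mathfrak a .$$
We prove by descending induction on $\dim X'$ that the ideal $\mathfrak a+\Bbbk X\omega(X')$ contains a power of $\omega(X)$. This is clear for $X'=X$. Otherwise take $x_j$ as in (\ref{lin}) and work modulo this ideal. By the statement for $X'+Fx_j$, the ideal generated by $\omega(Fx_j)$ contains a power of $\omega(X)$. The product of these $r$ ideals is zero, which completes the induction. Now take $X'=0$.
\end{proof}

For the rest of the section $\Bbbk$ is algebraically closed. Let $\Lambda$ be the group algebra $\Bbbk F^*$. For $j\ge0$, make
$$A_j=\Bbbk\otimes_{\mathbb Z}F\otimes_{\mathbb Z}\cdots\otimes_{\mathbb Z}F\qquad(j\text{ copies of }F)$$
a $\Lambda$-algebra by $t\mapsto1\otimes t\otimes\cdots\otimes t$. A $\Lambda$-module is of \emph{polynomial type} if it has a finite filtration in which each factor is a quotient of some $A_j$. This class is closed under quotients, extensions and tensor products over $\Bbbk$.

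\begin{Lem}\label{integral}
The ring $A_j$ is integral over the image of $\Lambda$.
\end{Lem}
\begin{proof}
We may assume that $j>0$ and that $F$ and $\Bbbk$ have the same prime field $F_0$, since otherwise $A_j$ is $\Bbbk$ or $0$. It suffices to show that indeterminates $x_1,\dots,x_j$ are integral over the $F_0$-algebra generated by the products $f(x_1)\cdots f(x_j)$, $f\in F_0[x]$. Indeed, for $a\in F$ we can then substitute for $x_l$ the tensor with $a$ in the $l$-th copy of $F$ and $1$ elsewhere.

Let $\mathcal O$ be a valuation ring of $F_0(x_1,\dots,x_j)$ containing this algebra. Choose a monic irreducible $f\in F_0[x]$ which does not vanish at the residue of any $x_l$ lying in $\mathcal O$. Then $f(x_l)$ is a unit if $x_l\in\mathcal O$, and has negative valuation otherwise. Since $\prod_l f(x_l)\in\mathcal O$, all $x_l$ lie in $\mathcal O$. The valuative criterion for integrality gives the result.
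\end{proof}

We call the infinite field $F$ \emph{small} if it is finitely generated over its prime field, or algebraic over a finite field.

\begin{Lem}\label{twosided}
Let $F$ be small and let $\chi:F^*\to\Bbbk^*$ be a character. Let $t\mapsto\delta_t$ be a representation of $F^*$ on a $\Bbbk$-vector space $V$. If both $t\mapsto\delta_t$ and $t\mapsto\chi(t)\delta_t^{-1}$ are of polynomial type, then $\dim V<\infty$.
\end{Lem}
\begin{proof}
Let $\mathfrak b,\mathfrak b'\subset\Lambda$ be the annihilators of $V$ for the two actions. It is enough to prove that each ring $A_j/\mathfrak bA_j$ is finite-dimensional.

Consider a $\Bbbk$-homomorphism from this ring to an algebraically closed field $\KK$. It is given by embeddings $\tau_1,\dots,\tau_j:F\to\KK$ such that the character $\psi=\tau_1\cdots\tau_j$, extended to $\Lambda$, kills $\mathfrak b$. Then $\chi\psi^{-1}$ kills $\mathfrak b'$. The filtration for the second action shows that $\mathfrak b'$ contains a finite product of ideals $\ker(\Lambda\to A_l)$ with $l\le n$, where $n$ depends only on that filtration. So $\chi\psi^{-1}$ kills one of these ideals. By Lemma \ref{integral} it extends to a homomorphism $A_l\to\KK$, that is, it is a product of $l$ embeddings $\tau'_1,\dots,\tau'_l$. Thus
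$$\chi=\tau_1\cdots\tau_j\tau'_1\cdots\tau'_l .$$
By Lemma \ref{artin}(ii), $A_j/\mathfrak bA_j$ has finitely many prime ideals, and the quotient by each of them is $\Bbbk$.

If $F$ is finitely generated, then $A_j$ is a localization of a finitely generated $\Bbbk$-algebra. Hence $A_j/\mathfrak bA_j$ is Artinian with residue fields $\Bbbk$, and so is finite-dimensional. If $F$ is algebraic over a finite field, then $A_j$ is a directed union of finite products of copies of $\Bbbk$. Hence $A_j/\mathfrak bA_j$ is reduced, and it embeds in a finite product of copies of $\Bbbk$.
\end{proof}

\section{Classification of simple modules with a finite-dimensional $B$-stable subspace}

Let $\MM^\circ=\bigoplus_{u\in U^-}u\sigma$ be the space of elements of $\MM(\sigma)$ supported in $\Omega/B$. It is stable under $U^-Z$. Define a linear map
$$\epsilon:\MM^\circ\to\sigma,\qquad \epsilon(uv)=v\quad(u\in U^-,\ v\in\sigma).$$
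Its kernel is $\omega(U^-)\MM^\circ$, and $\epsilon(uzx)=z\epsilon(x)$ for $u\in U^-$ and $z\in Z$. Every $x\in\MM(\sigma)$ satisfies $gx\in\MM^\circ$ for generic $g$. So we may define
$$R(\sigma)=\{x\in\MM(\sigma)\mid\epsilon(gx)=0\text{ for generic }g\in G\}.$$
This is a $\Bbbk G$-submodule, because $G$ is irreducible and right translations preserve open sets. The product decomposition of $\Omega$ shows that
\begin{equation}\label{Utest}
x\in R(\sigma)\iff\epsilon(ux)=0\text{ for generic }u\in U.
\end{equation}
In particular $R(\sigma)\cap\sigma=0$. We put $\LL(\sigma)=\MM(\sigma)/R(\sigma)$ and regard $\sigma$ as a subspace of it. The corresponding modules for $L_K$ are denoted by $R_K(\sigma)$ and $\LL_K(\sigma)$.

\emph{From now on $\sigma$ is a finite-dimensional irreducible $\Bbbk Z$-module.}

\begin{Thm}\label{head}
If $N$ is a proper submodule of $\MM(\sigma)$, then $\epsilon(N\cap\MM^\circ)=0$ and $N\subset R(\sigma)$. Hence $\LL(\sigma)$ is the unique simple quotient of $\MM(\sigma)$, and
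\begin{equation}\label{vanish}
\epsilon(R(\sigma)\cap\MM^\circ)=0 .
\end{equation}
\end{Thm}
\begin{proof}
The space $\epsilon(N\cap\MM^\circ)$ is $Z$-stable, so it is $0$ or $\sigma$. In the second case $A=\MM^\circ/(N\cap\MM^\circ)$ satisfies $A=\omega(U^-)A$. Lemma \ref{nak} then gives $A=0$, so $N$ contains $\sigma$ and is not proper. This proves the first assertion. For $x\in N$ and generic $g$ we have $gx\in N\cap\MM^\circ$, so $x\in R(\sigma)$. The rest follows because $R(\sigma)$ is itself proper.
\end{proof}

\begin{Cor}\label{class}
We have $\LL(\sigma)^U=\sigma$. The group $U$ acts trivially on every finite-dimensional irreducible $\Bbbk B$-module. Every irreducible $\Bbbk G$-module with a nonzero finite-dimensional $B$-stable subspace is isomorphic to $\LL(\sigma)$ for exactly one $\sigma$, up to isomorphism.
\end{Cor}
\begin{proof}
Suppose that the image of $x\in\MM(\sigma)$ in $\LL(\sigma)$ is fixed by $U$. Choose $u_0\in U$ with $u_0x\in\MM^\circ$, and put $v=\epsilon(u_0x)$. For generic $u\in U$ we have $ux-u_0x\in R(\sigma)\cap\MM^\circ$, so $\epsilon(u(x-v))=\epsilon(ux)-v=0$ by (\ref{vanish}). Then $x-v\in R(\sigma)$ by (\ref{Utest}). Thus $\LL(\sigma)^U=\sigma$, and $\LL(\sigma)$ determines $\sigma$.

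If $E$ is a finite-dimensional irreducible $\Bbbk B$-module, its submodule $\omega(U)E$ is proper by Lemma \ref{nak}, hence zero. A module as in the last assertion contains such an $E$. It is therefore a quotient of $\MM(E)$, and Theorem \ref{head} applies.
\end{proof}

The next lemma allows us to pass to an algebraically closed coefficient field. Let $\Bbbk'$ be the center of $\op{End}_{\Bbbk Z}(\sigma)$, embedded in $\bar\Bbbk$ over $\Bbbk$. The image of $\Bbbk Z$ in $\op{End}(\sigma)$ is a central simple $\Bbbk'$-algebra. So $\bar\Bbbk\otimes_{\Bbbk'}\sigma\simeq\bar\sigma^{\oplus m}$ for an irreducible $\bar\Bbbk Z$-module $\bar\sigma$.

\begin{Lem}\label{scalars}
For each $K\subset I$, we have $\bar\Bbbk\otimes_{\Bbbk'}R_K(\sigma)\simeq R_K(\bar\sigma)^{\oplus m}$ and $\bar\Bbbk\otimes_{\Bbbk'}\LL_K(\sigma)\simeq\LL_K(\bar\sigma)^{\oplus m}$.
\end{Lem}
\begin{proof}
The definition of $R_K$ is unchanged when $\sigma$ is regarded as a $\Bbbk'Z$-module, and it commutes with finite direct sums. It also commutes with extension of scalars. Indeed, if $b_1,\dots,b_r\in\bar\Bbbk$ are linearly independent over $\Bbbk'$, then $\sum b_l\otimes\epsilon(gx_l)$ vanishes generically if and only if each $\epsilon(gx_l)$ does.
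\end{proof}

\section{Simple modules in relative rank one}

This section proves the following dichotomy.

\begin{Thm}\label{rankone}
Assume that $|I|=1$. If $\MM(\sigma)$ is reducible, then $\dim\LL(\sigma)<\infty$.
\end{Thm}

Throughout the section, $|I|=1$ and $R(\sigma)\ne0$. By Lemma \ref{scalars} we may and do assume that $\Bbbk$ is algebraically closed. Write $\LL=\LL(\sigma)$. Let $\alpha$ be the simple root and let $s\in G$ represent its reflection, so that $G/B=\{B\}\sqcup UsB/B$. After translating a nonzero element of $R(\sigma)$, we obtain a relation
\begin{equation}\label{rel}
v_0+\sum_{j=1}^nu_jsv_j=0\ \text{ in }\LL,\qquad u_j\in U,\quad v_j\in\sigma,\quad v_0\ne0 .
\end{equation}
Here $n\ge1$. The $B$-stable subspace $\Bbbk Us\sigma$ of $\LL$ contains $v_0$, hence $\sigma$. Therefore
\begin{equation}\label{cyclic}
\LL=\Bbbk Us\sigma=\Bbbk U^-\sigma=\Bbbk[U^-Z]v_0,
\end{equation}
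where the second equality follows by applying $s^{-1}$.

The image of ${\bf S}$ in the adjoint group has a cocharacter $\lambda$ with $\langle\alpha,\lambda\rangle=-1$. Let $\delta_t$ be the automorphism of $G$ given by conjugation by $\lambda(t)$. It fixes $Z$ pointwise and preserves $U$, so it acts on $\MM(\sigma)$ by $gv\mapsto\delta_t(g)v$. This action preserves the unique maximal submodule and descends to $\LL$. It is trivial on $\sigma$. It preserves $s\sigma$ and commutes with $Z$, so by Schur's lemma it acts on $s\sigma$ through a character $\chi$ of $F^*$.

Let ${\bf C}\subset{\bf U}^-$ be the root group of $-2\alpha$, taken to be trivial if $2\alpha$ is not a root. It is central in ${\bf U}^-$. The groups ${\bf U}^-/{\bf C}$ and ${\bf C}$ are vector groups, on which $\delta_t$ acts by the scalars $t$ and $t^2$ respectively (see \cite[\S21]{Bo}). The action extends to a morphism $\mathbb A^1\times{\bf U}^-\to{\bf U}^-$ with $\delta_0(w)=1$. For $w,w'\in U^-$ there are $e(w),b(w,w')\in C$ such that, for all $t,h\in F$,
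\begin{equation}\label{heis}
\begin{aligned}
\delta_{t+h}(w)&=\delta_t(w)\delta_h(w)[th\,e(w)],\\
\delta_h(w)^{-1}\delta_t(w')&=\delta_t(w')\delta_h(w)^{-1}[th\,b(w,w')].
\end{aligned}
\end{equation}
Indeed, each correction term is a polynomial map $F^2\to C$ which is homogeneous of degree $2$ and vanishes on both axes. The map $e$ is polynomial, since $[e(w)]=w^{-2}\delta_2(w)$. The first formula shows that $\delta_t(w)$ and $\delta_h(w)$ commute. Thus $b(w,w)=b(w,1)=0$.

Let $C_0\subset C$ be the $F$-span of $e(U^-)$. By (\ref{heis}), it is the group generated by the elements $\delta_h(w)^{-1}\delta_t(w)^{-1}\delta_{t+h}(w)$, so $Z$ normalizes it. On $X=U^-/C_0$, squaring agrees with the endomorphism $\delta_2$. Hence $X$ is abelian, and $t\cdot w=\delta_t(w)$ makes it an $F$-vector space. If $\op{char}F\ne2$, then $C_0=C$, because $e([c])=2c$.

\begin{Lem}\label{nilp}
If $F$ is small, then $\omega(U^-)^d\LL=0$ for some $d$.
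\end{Lem}
\begin{proof}
Put $F_1=F^2$ (the subfield of squares) if $\op{char}F=2$, and $F_1=F$ otherwise. Then $F_1$ is infinite and $[F:F_1]<\infty$. We regard $U$ and $U^-$ as affine spaces over $F_1$. Maps given by $F$-morphisms are continuous for the resulting Zariski topologies.

\smallskip
\noindent{\bf Step 1}: {\it Let $f:U^-\to F$ be a nonzero function which is polynomial over $F_1$, with $f(1)=0$. Then there are $w_j\in U^-$ and $m_j\in\sigma$ with $f(w_j)\ne0$ for all $j$, such that}
\begin{equation}\label{relt}
v_0+\sum_{j=1}^n\delta_t(w_j)m_j=0\qquad(t\in F^*).
\end{equation}

For $u\in U\setminus\{1\}$, define $\gamma(u)\in U^-$ by $usB=\gamma(u)B$. Then $\gamma$ is a bijection $U\setminus\{1\}\to U^-\setminus\{1\}$, given by a morphism on an open subvariety of ${\bf U}$. For each $j$, the conditions $uu_j\ne1$ and $f(\gamma(uu_j))\ne0$ therefore define a nonempty open set of $u\in U$. Choose $u$ in all these sets, and put $w_j=\gamma(uu_j)$. Applying $u$ and then $\delta_t$ to (\ref{rel}) gives (\ref{relt}).

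\smallskip
\noindent{\bf Step 2}: {\it A power of $\omega(C_0)$ kills $\LL$.}

Let $X'$ be a proper subspace of $C_0$. Apply Step 1 to $e$ followed by a nonzero linear form on $C_0/X'$. This gives a relation (\ref{relt}) with $e(w_j)\notin X'$ for all $j$. Call a function $t\mapsto\delta_t(w')[tc']m$, with $w'\in U^-$, $c'\in C$ and $m\in\LL$, a \emph{term of type} $(w',c')$. Terms of the same type will always be combined. We consider relations, valid for almost all $t$, of the form
\begin{equation}\label{shape}
v_0+\sum\bigl(\text{terms of types }(1,c'),\ c'\in C_0\setminus X'\bigr)+\sum\bigl(\text{terms of types }(w_j,c')\bigr)=0,
\end{equation}
with finite sums. The relation (\ref{relt}) has this form.

Suppose that a type $(w,c)$ occurs in the last sum. For $h\in F$, define an operator $D$ on $\LL$-valued functions by
$$(D\varphi)(t)=\varphi(t)-\delta_h(w)^{-1}[-hc-th\,e(w)]\,\varphi(t+h).$$
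By (\ref{heis}), it sends $\varphi(t)=\delta_t(w')[tc']m$ to $\varphi(t)-\delta_t(w')[tc'']m'$, where
$$c''=c'+h\bigl(e(w')-e(w)+b(w,w')\bigr),\qquad m'=\delta_h(w)^{-1}\delta_h(w')[h(c'-c)]m .$$
In particular, $D$ introduces no new first component $w'$. If $w'=w$, then $c''=c'$, and the term of type $(w,c)$ is killed. If $w'=1$, then $c''=c'-he(w)$. As $e(w)\notin X'$, we can choose $h$ so that $c'-he(w)\notin X'$ for $c'=0$ and for every $c'$ in the first sum of (\ref{shape}).

With this choice, $D$ turns (\ref{shape}) into a relation of the same form, with the same $v_0$, and with fewer types having first component $w$. We repeat until $w$ no longer occurs, and then treat the other $w_j$ in turn. At the end the last sum is empty, and we have a relation (\ref{lin}).

Lemma \ref{diff} now gives $\omega(C_0)^{d_1}v_0=0$ for some $d_1$. The vectors killed by $\omega(C_0)^{d_1}$ form a $U^-Z$-stable subspace, which is all of $\LL$ by (\ref{cyclic}).

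\smallskip
\noindent{\bf Step 3}: {\it A power of $\omega(X)$ kills $\LL/\omega(C_0)\LL$.}

Choose $y_1,\dots,y_a\in U^-$ lifting a basis of $U^-/C$. Together with an $F_1$-basis of $C$, they span $X$. So $\dim_FX<\infty$.

Let $f$ be a linear form on $X$, viewed as a function on $U^-$. We claim that its square is polynomial over $F_1$. If $\op{char}F\ne2$, this is clear because $X=U^-/C$. If $\op{char}F=2$, use the coordinates on ${\bf U}^-$ given by $w=\delta_{t_1}(y_1)\cdots\delta_{t_a}(y_a)[c]$. Then
$$f(w)^2=\sum_lt_l^2f(y_l)^2+f([c])^2 .$$
The last summand is $F_1$-linear in $c$, because $f([t^2c])=tf([c])$. This proves the claim.

Given a proper subspace $X'\subset X$, choose $f\ne0$ vanishing on $X'$ and apply Step 1 to its square. We get a relation (\ref{relt}) in which no $w_j$ maps into $X'$. By Lemma \ref{diff}, some $\omega(X)^{d_2}$ kills the image of $v_0$ in $\LL/\omega(C_0)\LL$. As in Step 2, it kills the whole quotient.

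\smallskip
Thus $\omega(U^-)^{d_2}\LL\subset\omega(C_0)\LL$. Since $C_0$ is central in $U^-$, we can take $d=d_1d_2$.
\end{proof}

\begin{Lem}\label{small}
If $F$ is small, then $\dim\LL<\infty$.
\end{Lem}
\begin{proof}
Let $F^*$ act by $\delta$, and write $\omega=\omega(U^-)$. The module $\omega/\omega^2\simeq\Bbbk\otimes_{\mathbb Z}(U^-)^{\rm ab}$ has a submodule which is a quotient of $\Bbbk\otimes_{\mathbb Z}C$, with factor module $\Bbbk\otimes_{\mathbb Z}(U^-/C)$. These are quotients of finite direct sums of copies of $A_2$ and $A_1$ respectively. So $\omega/\omega^2$ is of polynomial type. By (\ref{cyclic}), $\omega^r\LL/\omega^{r+1}\LL$ is a quotient of $(\omega/\omega^2)^{\otimes r}\otimes\sigma$. Lemma \ref{nilp} now shows that $\LL$ is of polynomial type.

Conjugation by $s$ shows that $\omega(U)$ also acts nilpotently on $\LL$. The automorphisms $\delta_t^{-1}$ have weights in $\{1,2\}$ on ${\bf U}$, the operators $\chi(t)\delta_t^{-1}$ fix $s\sigma$ pointwise, and $\LL=\Bbbk Us\sigma$. By the same argument, $t\mapsto\chi(t)\delta_t^{-1}$ is of polynomial type. Lemma \ref{twosided} completes the proof.
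\end{proof}

To pass to an arbitrary field, we need a bound which does not depend on $F$.

\begin{Lem}\label{bound}
There is a constant $\kappa\ge1$, depending only on $\op{char}\Bbbk$ and the absolute root system of ${\bf G}$, with the following property. If $\LL$ is finite-dimensional and satisfies {\rm(\ref{rel})}, then $\dim\LL\le\kappa^{n-1}\dim\sigma$.
\end{Lem}
\begin{proof}
By Clifford's theorem, $\LL$ is a direct sum of irreducible $\Bbbk H^+$-modules of equal dimension. They are standard by Theorem \ref{BT}, so each has a nonzero $U$-fixed vector. By Corollary \ref{class}, there are at most $\dim\sigma$ summands. Choose a summand $V$ in which $v_0$ has a nonzero component. Projecting (\ref{rel}) to $V$ gives
$$y_0+y_1+\cdots+y_n=0,\qquad 0\ne y_0\in V^U,\quad y_j\in u_jV^{U^-}\ (j\ge1).$$

There is an embedding of rational ${\bf H}_\Sigma$-modules $V\subset V_1\otimes\cdots\otimes V_r$, where each $V_l$ is nontrivial, irreducible and of dimension at most $\kappa$, and where the product of the highest weight vectors lies in $V$. In characteristic zero we use fundamental modules. In positive characteristic we use Steinberg's tensor product theorem, with Frobenius twists of restricted modules of the simple factors of ${\bf H}_\Sigma$. This also specifies $\kappa$.

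By Theorem \ref{smith}, $V^U$ is generated under ${\bf Y}_\Sigma$ by a highest weight vector. Hence $V^U\subset\bigotimes_lV_l^U$, and by conjugation $y_j\in\bigotimes_lu_jV_l^{U^-}$ for $j\ge1$. Moreover,
$$V_l^U\cap u_jV_l^{U^-}=u_j\bigl(V_l^U\cap V_l^{U^-}\bigr)=u_jV_l^{H^+}=0 .$$
Suppose that $r\ge n$. Take the tensor product of the maps $V_j\to V_j/u_jV_j^{U^-}$ for $1\le j\le n$ with the identity maps of the remaining factors. It kills $y_1,\dots,y_n$ and is injective on $\bigotimes_lV_l^U$, a contradiction. So $r<n$ and $\dim V\le\kappa^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
By Lemma \ref{small}, we may assume that $F$ is not algebraic over a finite field. Let $E\subset\MM(\sigma)$ be a finite-dimensional subspace with $E\cap R(\sigma)=0$. The $g\in G$ with $gE\subset\MM^\circ$ form a nonempty open set, so the corresponding maps $x\mapsto\epsilon(gx)$ have zero common kernel on $E$. The same is then true for finitely many such elements $g_1,\dots,g_m$.

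Choose an infinite finitely generated subfield $F'\subset F$ over which ${\bf G},{\bf S},{\bf B}$ are defined and ${\bf S}$ is split. Then ${\bf S}$ is a maximal split torus, and ${\bf B}$ a minimal parabolic subgroup, over $F'$ as well. After enlarging $F'$, we may assume that ${\bf G}(F')$ contains $s$, all $u_j$ and all $g_l$, that the image of ${\bf Z}(F')$ spans $\op{End}_\Bbbk(\sigma)$, and that $E$ lies in
$$\MM'=\Bbbk{\bf G}(F')\otimes_{\Bbbk{\bf B}(F')}\sigma\subset\MM(\sigma).$$
Let $R'$ be the unique maximal $\Bbbk{\bf G}(F')$-submodule of $\MM'$. It contains the proper submodule $R(\sigma)\cap\MM'$, so (\ref{rel}) holds in $\MM'/R'$. Lemmas \ref{small} and \ref{bound} over $F'$ give $\dim\MM'/R'\le\kappa^{n-1}\dim\sigma$. By (\ref{vanish}) over $F'$ and the choice of the $g_l$, we have $E\cap R'=0$. Thus $\dim E\le\kappa^{n-1}\dim\sigma$. As $E$ was arbitrary, the same bound holds for $\dim\LL$.
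\end{proof}

\section{Construction of simple modules with a finite-dimensional $B$-stable subspace}

We return to arbitrary ${\bf G}$ and $\Bbbk$, and define
$$J(\sigma)=\{i\in I\mid \MM_i(\sigma)\text{ is a reducible }\Bbbk L_i\text{-module}\}=\{i\in I\mid R_i(\sigma)\ne0\}.$$
Lemma \ref{scalars} shows that $J(\sigma)=J(\bar\sigma)$.

\begin{Prop}\label{induced}
For $J=J(\sigma)$, we have $\LL(\sigma)\simeq\Bbbk G\otimes_{\Bbbk P_J}\LL_J(\sigma)$.
\end{Prop}
\begin{proof}
Write $R=R(\sigma)$. For $K\subset I$, say that $R$ is \emph{$K$-graded} if it is stable under the projections of the decomposition $\MM(\sigma)=\bigoplus_{gP_K}g\MM_K(\sigma)$. We first show that $R$ is $(I\setminus\{i\})$-graded for each $i\notin J$.

Let $Q$ and $Q^-$ be the unipotent radicals of $P_i$ and of its opposite. The set $\Omega_i=Q^-L_iQ$ is open and contains $\Omega$. Let $\ell:\Omega_i\to L_i$ be the projection, and put $q(g)=\ell(g)B$. On the elements of $\MM(\sigma)$ supported in $\Omega_i/B$, define an $L_i$-equivariant linear map $\pi$ to $\MM_i(\sigma)$ by
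$$\pi(gv)=\ell(g)v\qquad(g\in\Omega_i,\ v\in\sigma).$$
On $\MM^\circ$ we have $\epsilon\pi=\epsilon$. Let $x\in R$ be supported in $\Omega_i/B$. For generic $h\in L_i$ we have $hx\in\MM^\circ$, and so $\epsilon(h\pi(x))=\epsilon(hx)=0$ by (\ref{vanish}). Thus $\pi(x)\in R_i(\sigma)$. Since $i\notin J$, we obtain
\begin{equation}\label{pizero}
\pi(x)=0\quad\text{for all }x\in R\text{ supported in }\Omega_i/B .
\end{equation}

For $g_1,g_2\in G$, the equation $q(gg_1)=q(gg_2)$ is a closed condition on $g$ in the irreducible open set where both sides are defined. Hence it either holds throughout that set or fails for generic $g$. Write $g_1\sim g_2$ in the first case, which is equivalent to equality for generic $g$. This is an equivalence relation, it is invariant under left translation, and $b\sim1$ for $b\in B$. Its classes are therefore the left cosets of a subgroup containing $B$, say $P_K$. If $h\in L_i\setminus B$, then $q(h)\ne q(1)$, so $h\not\sim1$. Hence $i\notin K$.

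Let $x\in R$, and let $x_1,\dots,x_r$ be its nonzero components for the cosets of $P_K$. For generic $g$, all $gx_l$ lie in $\MM^\circ$, and the elements $\pi(gx_l)$ have pairwise disjoint supports by the definition of $\sim$. Their sum is zero by (\ref{pizero}), so each is zero. Then $\epsilon(gx_l)=\epsilon\pi(gx_l)=0$ for generic $g$, which means that $x_l\in R$. Thus $R$ is $K$-graded, and hence $(I\setminus\{i\})$-graded.

Since $P_J=\bigcap_{i\notin J}P_{I\setminus\{i\}}$, composing projections shows that $R$ is $J$-graded. Consequently
$$\LL(\sigma)\simeq\Bbbk G\otimes_{\Bbbk P_J}\bigl(\MM_J(\sigma)/(R\cap\MM_J(\sigma))\bigr).$$
The inducing module is irreducible because $\LL(\sigma)$ is. By Theorem \ref{head} for $L_J$, it is $\LL_J(\sigma)$.
\end{proof}

It remains to show that the inducing module is finite-dimensional. For this we assemble the rational structures obtained in rank one.

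\begin{Prop}\label{finite}
Let $\Bbbk$ be algebraically closed. The following are equivalent:

\noindent{\rm(i)} $\dim\LL(\sigma)<\infty$;

\noindent{\rm(ii)} $J(\sigma)=I$;

\noindent{\rm(iii)} $\sigma\simeq V^U$ as $\Bbbk Y^+$-modules, for some standard $\Bbbk H^+$-module $V$.

\noindent For $V$ as in {\rm(iii)}, we have $\LL(\sigma)\simeq V$ as $\Bbbk H^+$-modules.
\end{Prop}
\begin{proof}
(i) $\Rightarrow$ (ii): This follows from Proposition \ref{induced}, since $G/P_J$ is infinite for $J\ne I$.

\smallskip
(iii) $\Rightarrow$ (i): By (\ref{resH}), the isomorphism $\sigma\to V^U$ extends to a $\Bbbk H^+$-homomorphism $f:\MM(\sigma)\to V$. It is surjective because $V^U$ generates $V$. For $x\in\MM^\circ$ we have $f(x)\equiv f(\epsilon(x))$ modulo $\omega(U^-)V$. So $\epsilon$ vanishes on $\ker f\cap\MM^\circ$ by Theorem \ref{smith}. As $\ker f$ is $U$-stable, (\ref{Utest}) gives $\ker f\subset R(\sigma)$. We obtain a surjection $V\to\LL(\sigma)$ which is injective on $V^U$. Every nonzero submodule of $V$ has a nonzero $U$-fixed vector, so this map is an isomorphism. This also proves the last assertion.

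\smallskip
(ii) $\Rightarrow$ (iii): Each $\LL_i(\sigma)$ is finite-dimensional by Theorem \ref{rankone}. By Clifford's theorem and Theorem \ref{BT}, it is a standard $\Bbbk H_i^+$-module. Choose one $\Sigma$ which serves for all $i$. Since $\LL_i(\sigma)^{U_i}=\sigma$, we get rational representations
$$\rho_i:{\bf Y}_{i,\Sigma}\to GL(\sigma)$$
extending the given actions of the $Y_i^+$. They satisfy
\begin{equation}\label{compat}
\rho_j(y)\rho_i(x)\rho_j(y)^{-1}=\rho_i(yxy^{-1})\qquad(x\in{\bf Y}_{i,\Sigma},\ y\in{\bf Y}_{j,\Sigma}),
\end{equation}
since this holds on the dense image of $Y_i^+\times Y_j^+$. Using (\ref{compat}) also with $i$ and $j$ interchanged, we find
\begin{equation}\label{comm}
\rho_i(yxy^{-1}x^{-1})=\rho_j(y)\rho_i(x)\rho_j(y)^{-1}\rho_i(x)^{-1}=\rho_j(yxy^{-1}x^{-1}).
\end{equation}

Choose a maximal torus and a Borel subgroup of ${\bf H}_\Sigma$ as in Theorem \ref{smith}. The simple roots are partitioned as $\Delta_0\sqcup\bigsqcup_{i\in I}\Delta_i$. Here $\Delta_0$ consists of the simple roots of ${\bf Y}_\Sigma$, and $\Delta_i$ consists of those which restrict to $\alpha_i$ in one of the factors indexed by $\Sigma$. Let ${\bf D}_c$ be the almost simple subgroup attached to a connected component $c$ of $\Delta_0$. Since ${\bf H}_\Sigma$ is simply connected,
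\begin{equation}\label{semi}
{\bf Y}_\Sigma=\Bigl(\prod_c{\bf D}_c\Bigr)\rtimes\prod_{i\in I}\prod_{a\in\Delta_i}a^\vee(\mathbb G_m).
\end{equation}
The simple roots of ${\bf H}_{i,\Sigma}$ are those in $\Delta_i$ and those in the components $c$ adjacent to $\Delta_i$ in the Dynkin diagram. The group ${\bf Y}_{i,\Sigma}$ is the product of the corresponding factors in (\ref{semi}). Every $c$ is adjacent to some $\Delta_i$, because ${\bf H}$ has no anisotropic factor.

Define $\rho$ to be $\rho_i$ on $a^\vee(\mathbb G_m)$ for $a\in\Delta_i$, and on ${\bf D}_c$ for $c$ adjacent to $\Delta_i$. As ${\bf D}_c$ is perfect, (\ref{comm}) shows that the second definition does not depend on $i$. By (\ref{compat}) and (\ref{semi}), these maps define a rational representation $\rho$ of ${\bf Y}_\Sigma$ extending every $\rho_i$. By Lemma \ref{gen}, its pullback to $Y^+$ is the given action on $\sigma$. That action is semisimple by Clifford's theorem, so $\rho$ is semisimple by density.

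Let $v\in\sigma$ be a highest weight vector for $\rho$, of weight $\mu$. It is fixed by $U_i$, so it is also a highest weight vector in the rational ${\bf H}_{i,\Sigma}$-module $\LL_i(\sigma)$. Hence $\langle\mu,a^\vee\rangle\ge0$ for every simple root $a$ of ${\bf H}_{i,\Sigma}$. This holds for all $i$, so $\mu$ is dominant for ${\bf H}_\Sigma$. Let $V$ be the direct sum of the irreducible rational ${\bf H}_\Sigma$-modules whose highest weights are those of the summands of $\rho$. Theorem \ref{smith} gives $V^U\simeq\sigma$.
\end{proof}

We can now state the main result in full.

\begin{Thm}\label{main}
Let ${\bf G}$ be a connected reductive group over an infinite field $F$, and let $\Bbbk$ be any field.

\noindent{\rm(i)} For each finite-dimensional irreducible $\Bbbk Z$-module $\sigma$, the module $\MM(\sigma)$ has a unique maximal submodule. The simple quotients $\LL(\sigma)$ satisfy $\LL(\sigma)^U=\sigma$. Up to isomorphism, they are exactly the irreducible $\Bbbk G$-modules with a nonzero finite-dimensional $B$-stable subspace.

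\noindent{\rm(ii)} For $J=J(\sigma)$, the module $\LL_J(\sigma)$ is finite-dimensional and
$$\LL(\sigma)\simeq\Bbbk G\otimes_{\Bbbk P_J}\LL_J(\sigma).$$
If $\Bbbk$ is algebraically closed, then $\LL_J(\sigma)$ is a standard $\Bbbk H_J^+$-module.

\noindent{\rm(iii)} An index $i$ belongs to $J(\sigma)$ if and only if $\bar\sigma\simeq V^{U_i}$ as $\bar\Bbbk Y_i^+$-modules, for some standard $\bar\Bbbk H_i^+$-module $V$.
\end{Thm}
\begin{proof}
Part (i) is Theorem \ref{head} and Corollary \ref{class}. The isomorphism in (ii) is Proposition \ref{induced}. For the remaining assertions we may assume that $\Bbbk=\bar\Bbbk$, by Lemma \ref{scalars}. Then Proposition \ref{finite} for ${\bf L}_J$ completes (ii), and the same proposition for ${\bf L}_i$ gives (iii).
\end{proof}

\begin{Cor}\label{crit}
Let $E$ be a finite-dimensional irreducible $\Bbbk L_K$-module and $\sigma=E^{U\cap L_K}$. Then $\Bbbk G\otimes_{\Bbbk P_K}E$ is irreducible if and only if $K=J(\sigma)$. In particular, $\MM(\sigma)$ is irreducible if and only if $J(\sigma)=\varnothing$.
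\end{Cor}
\begin{proof}
By Corollary \ref{class}, $E\simeq\LL_K(\sigma)$. Since $E$ is finite-dimensional, Proposition \ref{induced} for ${\bf L}_K$ gives $K\subset J=J(\sigma)$. If $K=J$, the induced module is $\LL(\sigma)$. Otherwise $\Bbbk P_J\otimes_{\Bbbk P_K}E$ is infinite-dimensional and has the finite-dimensional quotient $\LL_J(\sigma)$. So it is reducible, and so is its induction to $G$.
\end{proof}

If $\op{char}\Bbbk\ne\op{char}F$, every standard module is trivial. In that case $J(\sigma)$ is the set of $i$ such that $Y_i^+$ acts trivially on $\sigma$, and $\LL_J(\sigma)$ has the same underlying space as $\sigma$.

Finally, suppose that ${\bf G}$ is quasi-split, so that ${\bf B}$ is a Borel subgroup and ${\bf Z}$ is a torus. For each $i$ there is a finite separable extension $E_i/F$ such that $H_i$ is either $SL_2(E_i)$, or the quasi-split group $SU_3$ for a quadratic extension $E_i/E_i'$ with conjugation $t\mapsto\bar t$. In both cases $H_i^+=H_i$ (see \cite{St}). Accordingly,
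$$h_i(t)=\op{diag}(t,t^{-1})\qquad\text{or}\qquad h_i(t)=\op{diag}(t,\bar t/t,\bar t^{-1})$$
defines an isomorphism $h_i:E_i^*\to Y_i^+$. For split ${\bf G}$ we have $E_i=F$, and $h_i$ lifts the coroot $\alpha_i^\vee$.

\begin{Cor}\label{line}
Let ${\bf G}$ be quasi-split. The irreducible $\Bbbk G$-modules with a $B$-stable line are the pairwise non-isomorphic modules $\Bbbk G\otimes_{\Bbbk P_{J(\theta)}}\LL_{J(\theta)}(\theta)$, where $\theta$ runs over all characters $Z\to\Bbbk^*$. Here $\dim\LL_{J(\theta)}(\theta)<\infty$ and
$$J(\theta)=\{i\in I\mid\theta\circ h_i\text{ is a finite product of field embeddings }E_i\to\bar\Bbbk\}.$$
\end{Cor}
\begin{proof}
Only the formula for $J(\theta)$ remains to be proved. By Theorem \ref{main}(iii), $i\in J(\theta)$ if and only if $\theta\circ h_i$ is the pullback of a dominant weight of ${\bf H}_{i,\Sigma}$ for some $\Sigma$. The fundamental weights of ${\bf H}_{i,\Sigma}$ pull back precisely to the embeddings $E_i\to\bar\Bbbk$ whose restrictions to $F$ lie in $\Sigma$. So dominant weights give products of embeddings. Conversely, given finitely many embeddings of $E_i$, we can choose $\Sigma$ so that each has the form $\tau^{p^m}$ with $m\ge0$ and $\tau|_F\in\Sigma$. Their product then comes from a dominant weight.
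\end{proof}

\begin{Ex}
For $F=\Bbbk=\bar{\mathbb F}_p$, the finite products of embeddings are the characters in the set $\mathcal X_0$ of \cite{C}, and Corollary \ref{line} is the main theorem of that paper. For a split group over $F=\mathbb Q$ and $\Bbbk=\mathbb C$, we have $i\in J(\theta)$ if and only if $\theta(\alpha_i^\vee(t))=t^m$ for some integer $m\ge0$. For $G=SL_2(\mathbb C)$ and $\Bbbk=\mathbb C$, the module $\MM(\theta)$ is reducible exactly when $\theta$ is a finite product of field endomorphisms of $\mathbb C$, continuous or not.
\end{Ex}

\end{document}
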